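# Force network ensemble at yield: an exact solution of unjamming by shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the force network ensemble, shear has been found to remove the peak of the contact force distribution $P(f)$ and to drive it towards an exponential. We determine $P(f)$ exactly for a triangular packing of $n\times n$ frictionless disks as the shear stress $\tau$ approaches the value $\tau_m$ at which one lattice direction unloads. We prove that the load-bearing forces are distributed as the spacings of free fermions, at an inverse temperature proportional to $n(\tau_m-\tau)^2$. In the thermodynamic limit they follow the level spacing law of the Gaussian unitary ensemble, so $P(f)$ has a peak at yield. The exponential law is confined to a finite-size window of width $n^{-1/2}$. For irregular packings, a sum rule gives a criterion for a peak that holds at any shear stress.

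---

A hyperstatic packing of hard grains can carry a given load in many ways. Snoeijer, Vlugt, van Hecke and van Saarloos [1] proposed to give all of these force networks equal weight, following Edwards [2]. Sampling this ensemble numerically, they found that the peak of $P(f)$ disappears under shear. Since the peak had been suggested as a signature of jamming [3], they described its loss as an unjamming transition.

Tighe *et al.* [4] studied the effect on the triangular lattice. By setting the weak forces to zero and then enlarging the lattice, they obtained an exponential $P(f)$ for one strong direction. They argued that two strong directions behave as independent copies of this limit. Later work on sheared networks was numerical or of mean-field type [5–7], and the review [7] already doubts that the peak is a robust marker of jamming. To our knowledge, exact force distributions of actual packings are otherwise known only for a few grains [4,8].

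In this Letter we solve the approach to yield on the triangular lattice, for every order of the two limits. The weak forces act as a noise that turns the strong forces into gaps between random walks. Repulsion forbids these walks to cross. Non-crossing paths are known to behave as free fermions [9], whose statistics interpolate between those of Poisson and of Wigner and Dyson [10]. The difficulty here is that a single noise field drives two crossing families of walks, each conditioned on an exponentially unlikely event. We show that the two families nevertheless decouple.

***Formulation.*** The ensemble is the uniform measure on all nonnegative contact forces that balance on each grain and produce a prescribed stress. As in [1], we set the mean force to one, take $\sigma_{xx}=\sigma_{yy}$ and vary $\tau=\sigma_{xy}/\sigma_{xx}$.

On the periodic $n\times n$ triangular lattice, the mean force along the lattice direction at angle $\phi$ is then $1+2\tau\sin2\phi$. The smallest of the three means is
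$$b=1-\tau/\tau_m ,$$
where $\tau_m\in[\frac12,1]$ depends on the orientation of the lattice. We exclude only the orientation with $\tau_m=1$, for which two directions unload together. We call the weak forces $\xi$ and the two families of strong forces $h$ and $v$.

The kernel of a Fermi gas of unit density at inverse temperature $\beta$ is
$$K_\beta(u)=\int\frac{dk}{2\pi}\,\frac{\cos ku}{1+e^{\beta k^2/2-\mu}},$$
with $\mu$ fixed by $K_\beta(0)=1$. For $u\ne0$ its limits are $K_0(u)=0$ and $K_\infty(u)=\sin(\pi u)/\pi u$. The probability of an empty interval and the spacing density are
$$D_\beta(s)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{[0,s]^j}\det[K_\beta(u_i-u_{i'})]\,d^ju,\qquad P_\beta(s)=D_\beta''(s).\tag{1}$$
Thus $P_0(s)=e^{-s}$, and $P_\infty$ is the Gaudin–Mehta law of the Gaussian unitary ensemble [11].

**Theorem.** *Let $n\to\infty$ and $b\to0$ in any way such that $\langle h\rangle$ and $\langle v\rangle$ have finite positive limits and*
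$$nb^2/\langle h\rangle^2\to\beta\in[0,\infty].$$
*Then the density of $h/\langle h\rangle$ converges to $P_\beta$ and the density of $\xi/b$ converges to $e^{-s}$, locally uniformly on $(0,\infty)$. The same holds for $v$ with its own value of $\beta$.*

We first reduce force balance to a problem of walks and solve its Brownian version. We then compare the two problems and prove the theorem. Irregular packings are treated last.

Throughout, $c$ and $C$ are positive constants, uniform when the mean strong forces lie in a compact subset of $(0,\infty)$. We often use that marginals of log-concave functions are log-concave [12]. In particular, every contact force has a log-concave density. Weak convergence of such densities implies locally uniform convergence inside the support of the limit. For the strong forces it therefore suffices to show that, for each $s>0$,
$$\langle\min(h,s)\rangle\to\Phi_\beta\equiv p_*[1-D_\beta(s/p_*)],\qquad p_*=\lim\langle h\rangle .\tag{2}$$

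***Regular packings.*** It is convenient to allow $n_1$ columns and $n_2$ rows, with $n_1,n_2\in\{n,n+1\}$. Label the grains so that $h(x,y)$, $v(x,y)$ and $\xi(x,y)$ join $(x,y)$ to $(x+1,y)$, $(x,y+1)$ and $(x+1,y+1)$. Force balance reads
$$h(x,y)-h(x-1,y)=v(x,y)-v(x,y-1)=\xi(x-1,y-1)-\xi(x,y).\tag{3}$$
Periodic solutions exist exactly when every row of $\xi$ sums to $n_1b$ and every column to $n_2b$, as noted in [4].

Put $g_y=h(0,y)+\xi(0,y-1)$. For $1\le x\le n_1$, Eq. (3) gives
$$h(x,y)=g_y+A_y(x),\qquad A_y(x)=\sum_{x'=1}^{x-1}\xi(x',y-1)-\sum_{x'=1}^{x}\xi(x',y).\tag{4}$$
Exchanging rows and columns gives $v(x,y)=g'_x+A'_x(y)$. The stress fixes $\sum g_y=n_2p$ and $\sum g'_x=n_1q$, where $p=\langle h\rangle+b$ and $q=\langle v\rangle+b$.

We write $\mathbf A=(A,A')$ and integrate over $g,g'$ on these two hyperplanes, using all but one component of each as coordinates. The allowed volume is
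$$\Psi_{p,q}(\mathbf A)=\int dg\,dg'\,\mathbf 1[h,v\ge0]=\frac{(n_2p+\sum_y\min A_y)_+^{n_2-1}}{(n_2-1)!}\,\frac{(n_1q+\sum_x\min A'_x)_+^{n_1-1}}{(n_1-1)!}.\tag{5}$$
All paths that occur below have $\sum_yA_y\le0$ and $\sum_xA'_x\le0$, so $\Psi\le e^{Cn}$.

Let $\mathbb E$ denote the average over independent unit exponential variables $\zeta=\xi/b$. Let $\Xi$ list the margins, that is, the row and column sums, of $\zeta-1$. The exponential weight is constant when $\Xi=0$, so the ensemble has the partition function
$$Z(p,q)=\mathbb E\,[\delta(\Xi)\,\Psi_{p,q}(\mathbf A)].\tag{6}$$
The delta function acts on all margins except the last column sum, which the others determine.

We assign a time $b^2$ to each step, so that $A_y$ is a step function on $(0,n_1b^2]$. In the *Brownian model*, $A_y$ is replaced by $B_{y-1}-B_y$ and $A'_x$ by $B'_{x-1}-B'_x$, where all the $B$ and $B'$ are independent standard Brownian motions. We write $\mathbb E_B$ for this average, and $\mathbb E_B^\circ$ when the motions are replaced by bridges.

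***Free fermions.*** Consider one Brownian family of $n$ gaps $g_y+B_{y-1}-B_y$, with total length $L=np$. Let $z_t(p)$ be the integral over $g$ of the probability that bridges of duration $t$ keep all gaps nonnegative.

Let $Q_t$ be the self-adjoint semigroup on $L^2(dg)$ of the gap process, killed when a gap closes. Without killing, the return density is $(2\pi t)^{-(n-1)/2}n^{-1/2}$. Hence
$$z_t=(2\pi t)^{(n-1)/2}\,n^{1/2}\,\mathrm{tr}\,Q_t ,$$
and the same relation holds for the integrands at each $g$. Define
$$I(p)=\frac{\pi^2}{6p^2},\qquad \Phi(g)=\frac1n\sum_y\min(g_y,s).$$

**Lemma 1.**

*(i) We have $e^{-Cn(1+t)}\le z_t\le e^{Cn}$, and $\log z_t$ is Lipschitz in $p$ with constant $Cn(1+t)$.*

*(ii) For $1\le t\le n$, we have $\log\mathrm{tr}\,Q_t=-ntI(p)+O(n/t+\log n)$.*

*(iii) Let $n\to\infty$, $p\to p_*$ and $t/p^2\to\beta\in[0,\infty]$. For every $\eta>0$, the set $|\Phi(g)-\Phi_\beta|>\eta$ eventually contributes a fraction at most $e^{-c_0n}$ of $z_t$, where $c_0>0$ depends only on $\eta$ and $s$.*

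*Proof.* (i) The upper bound is the volume of the simplex. For the lower bound, require all $g_y\ge p/2$ and all $|B_y|\le p/4$. The Lipschitz bound follows because $\log z_t$ is concave in $p$.

(ii) Regard the $g_y$ as the gaps between points $u_1,\dots,u_n$ on a circle of length $L$. The reflection formula for non-colliding paths on a circle [13] states that the survival probability of the bridges is
$$(2\pi t)^{n/2}\sum_{j_1+\dots+j_n=0}\det[\varphi_t(u_i-u_{i'}+j_iL)],$$
where the $j_i$ are integers and $\varphi_t$ is the heat kernel on the line. Enforce the constraint on the $j_i$ by an integral over $\theta\in[0,1]$. Poisson summation turns the sum into
$$\int_0^1d\theta\,\det\Big[\frac1L\sum_{k\in2\pi(\mathbb Z+\theta)/L}e^{-tk^2/2}e^{ik(u_i-u_{i'})}\Big].$$
By the Cauchy–Binet formula, the integrand is the position weight of $n$ free fermions with these momenta at inverse temperature $t$. The law of $g$ is therefore a positive mixture over $\theta$ of canonical Fermi gases. If $W_\theta$ denotes their partition functions, then
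$$\mathrm{tr}\,Q_t=\frac1p\Big(\frac{2\pi t}{n}\Big)^{1/2}\int_0^1W_\theta\,d\theta .$$

The ground state fills $[-k_F,k_F)$ with $k_F=\pi/p$, and has energy $E_0=nI(p)+O(1/n)$. Summing freely over particle and hole excitations gives
$$1\le e^{tE_0}W_\theta\le\prod_k\big(1+e^{-t|k^2-k_F^2|/2}\big)\le e^{C(1+n/t)} .$$

(iii) Fix $\theta$ and choose the chemical potential so that the Fermi factors $\nu(k)$ sum to $n$. The grand canonical gas is determinantal with kernel $L^{-1}\sum_k\nu(k)e^{iku}$, and its particle number is a sum of independent Bernoulli variables [14]. This number has its mode at its integer mean $n$ [15] and variance at most $n$. It thus equals $n$ with probability at least $c/\sqrt n$.

Since $\nu$ is unimodal and lies in $[0,1]$, the kernel differs from the corresponding integral by $O((1+|u|)/n)$, uniformly in $t$ and $\theta$. It therefore converges boundedly to $p_*^{-1}K_\beta(u/p_*)$.

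Now $n\Phi$ is the length of the union of the arcs $[u_i-s,u_i]$, a definition that makes sense for any particle number. Its mean is $L$ times the probability that an arc of length $s$ is occupied. By Hadamard's inequality and dominated convergence in (1), this mean is $n\Phi_\beta+o(n)$.

Adding a point changes $n\Phi/s$ by at most one. For any such functional of a determinantal process with mean particle number $n$, a deviation of size $a$ from the mean has probability at most $5\exp[-a^2/(16(a+2n))]$ [16, Theorem 3.5]. Taking $a=\eta n/(2s)$ and conditioning on the particle number proves (iii). ∎

***Decoupling of the strong directions.*** Set $\gamma=1/300$ and $r=n^{-2\gamma}$. For a function $w$ of the paths, define
$$\|\mathbf A\|=\sum_y\sup|A_y|+\sum_x\sup|A'_x|,\qquad w^r(\mathbf A)=\sup\{w(\tilde{\mathbf A}):\|\tilde{\mathbf A}-\mathbf A\|\le rn\}.$$
Equation (5) shows that $\Psi_{p,q}^{\,r}\le\Psi_{p+r,q+r}$. We write $U\lesssim V$ when $U\le e^{o(n)}V+\exp(-n^{1+2\gamma})$.

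**Lemma 2.** *Suppose that $nb^2\le n^\gamma$. Uniformly over functions $0\le w\le\exp(Cn^{1+\gamma})$,*
$$\mathbb E\,w\lesssim\mathbb E_B\,w^r,\tag{7}$$
$$\mathbb E[\delta(\Xi)\,w]\lesssim f_0\,\mathbb E_B^\circ\,w^r,\tag{8}$$
$$f_0\,\mathbb E_B^\circ\,\Psi_{p-r,q-r}\lesssim Z(p,q).\tag{9}$$
*Here $f_0=e^{O(n\log n)}$ is the density at zero of the margins of a standard Gaussian matrix.*

*Proof.* Call an event *exceptional* if its probability is at most $\exp(-cn^{1+3\gamma})$. Such events can be ignored in the relation $\lesssim$, even after multiplication by $\exp(Cn^{1+\gamma})$.

*Step 1: coarse graining.* Cut each axis into $M=\lceil n^{1/20}\rceil$ nearly equal intervals. Let $X$ list the sums of $\zeta-1$ over the resulting segments of all rows and all columns. It has $m=(n_1+n_2)M$ entries. Define paths $\hat{\mathbf A}(X)$, starting at zero, by letting $\hat A_y$ jump by $b(X_{y-1,j}-X_{y,j})$ at the end of segment $j$, and likewise for the columns.

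Let $R_y$ be the largest absolute partial sum of $\zeta-1$ within a segment of row $y$. The $R_y$ are independent, and Doob's inequality gives $\mathbb E\exp(R_y\sqrt{M/n})\le CM$. Hence $\sum_yR_y\le n^{1+3\gamma}\sqrt{n/M}$ outside an exceptional event. The same argument applies to the columns, and also with $M=1$. Outside an exceptional event, therefore,
$$\|\mathbf A-\hat{\mathbf A}(X)\|\le Cn^{1+7\gamma/2-1/40}=o(rn),\qquad\|\mathbf A\|\le n^{1+4\gamma}.\tag{10}$$

Let $Y$ have $m$ independent entries with density $\chi(u)=1/(\pi\cosh u)$, and put $\sigma=n^{2/5}$. Outside an exceptional event $|Y|_1\le Cm$, and then
$$\|\hat{\mathbf A}(\sigma Y)\|\le2b\sigma|Y|_1=o(rn).$$

*Step 2: Gaussian replacement.* We use a multiplicative form of Lindeberg's method [17]. The density of $X+\sigma Y$ at a point $u$ is the average over $\zeta$ of
$$U=\prod_i\sigma^{-1}\chi\big((u_i-X_i)/\sigma\big).$$
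A given entry of $\zeta$ occurs in two factors, and $|\chi^{(j)}|\le C\chi$ for $j\le3$. As a function of this entry, $U$ therefore satisfies
$$|U^{(j)}|\le C\sigma^{-j}U,\qquad U(\zeta)\le U(1)e^{C|\zeta-1|/\sigma}.$$
Its average over the entry is $U(1)+\frac12U''(1)+O(\sigma^{-3}U(1))$, whether the entry is exponential or Gaussian with mean and variance one. Replacing all entries by Gaussians, one at a time, changes the density of $X+\sigma Y$ by a factor
$$\exp[O(n^2\sigma^{-3})]=\exp[O(n^{4/5})]\tag{11}$$
*at every point* $u$.

*Step 3: the Gaussian matrix.* Suppose that no cut separates rows $y-1,y$ and that none separates columns $x-1,x$. The jumps of $\hat A_y$ and $\hat A'_x$ are then uncorrelated, since the four shared entries, if there are any, contribute $1-1-1+1=0$. For a Gaussian matrix, all these jumps thus have exactly the joint law of the increments in the Brownian model.

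Couple the two models accordingly. The remaining $2M$ paths each have size at most $n^{3/4}$ outside an exceptional event. The Brownian oscillations within segments are bounded as in Step 1. The coupled paths are therefore within distance $o(rn)$ outside an exceptional event. With Steps 1 and 2, this proves (7).

To treat fixed margins, write $\zeta-1=\zeta^\circ+\Lambda(\Xi)$. Here $\zeta^\circ$ has zero margins, and $\Lambda(z)$ is the matrix of the form $\alpha_x+\alpha'_y$ with margins $z$. One has $|\Lambda(z)|_2^2\le|z|_2^2/n$, and $\Lambda(z)$ changes the paths by at most $Cb|z|_1$ in norm.

For a Gaussian matrix, $\zeta^\circ$ is independent of $\Xi$, and the density of $\Xi$ at $z$ lies between $f_0e^{-|z|_2^2/2n}$ and $f_0$. Subtracting linear interpolations in the coupling above couples the paths of $\zeta^\circ$ to Brownian bridges, again within $o(rn)$.

Let $z(Y)$ be the value of $\Xi$ for which the constrained margins computed from $X+\sigma Y$ vanish, and put $\varepsilon=n^{-1/20}$. Then $|z(Y)|_1\le2\sigma|Y|_1$. The mean of $|z(Y)|_2^2$ is $O(\sigma^2m)=o(\varepsilon^2n^2)$, so $|z(Y)|_2\le\varepsilon n/4$ with probability tending to one. Define
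$$H[w]=\mathbb E\big[\delta(\Xi-z(Y))\,w(\hat{\mathbf A}(X+\sigma Y))\big],$$
where the average includes $Y$. This is an integral of the density of $X+\sigma Y$, so (11) lets us evaluate it for a Gaussian matrix. The preceding estimates give
$$H[w]\lesssim f_0\,\mathbb E_B^\circ\,w^{r/3},\qquad f_0\,\mathbb E_B^\circ\,w\lesssim H[w^{r/3}].\tag{12}$$
It remains to move the margins of the exponential matrix from $z(Y)$ to zero.

*Step 4: the upper bound.* We begin with a crude transfer estimate of the kind used in [18]. Given a set $\mathcal B$ of matrices, let $\mathcal B^+$ be obtained by adding numbers in $[0,n^{-2}]$ to the entries of the last row and the last column. On matrices with fixed margins, this addition is injective with unit Jacobian, and it changes the weight by a bounded factor. For every $z$, therefore,
$$\mathbb E[\delta(\Xi-z)\mathbf 1_{\mathcal B}]\le e^{Cn\log n}\,\mathbb P(\mathcal B^+).\tag{13}$$
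In particular, the exceptions to (10) can be ignored at fixed margins as well.

For a set $\mathcal A$ of paths, let $F_{\mathcal A}(z)=\mathbb E[\delta(\Xi-z)\mathbf 1_{\mathcal A}]$, and let $F$ be the unrestricted density. We claim that $F(z)\ge e^{-Cn\log n}$ for $|z|_2\le n/4$.

To see this, take independent exponentials with means $1+\Lambda(z)\in[\frac14,2]$. Their relative entropy with respect to unit exponentials is $O(n)$. Their margins have mean $z$ and variances $O(n)$, and hence differential entropy at most $Cn\log n$. The average of $\log F$ over these margins is thus at least $-Cn\log n$. Since $\log F$ is concave, Jensen's inequality proves the claim. By (10) and (13), the claim also holds for $F_{\mathcal G}$, where $\mathcal G=\{\|\mathbf A\|\le n^{1+4\gamma}\}$.

Let $\mathcal A'$ be the neighborhood of $\mathcal A$ of radius $rn/3$. The paths are linear in $\xi$, and $\varepsilon n^{1+4\gamma}=o(rn)$. For $|z|_2\le\varepsilon n/4$, the Brunn–Minkowski inequality gives
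$$F_{\mathcal A'}(z)\ge F_{\mathcal A\cap\mathcal G}(0)^{1-\varepsilon}\,F_{\mathcal G}(z/\varepsilon)^{\varepsilon}\ge e^{-o(n)}F_{\mathcal A\cap\mathcal G}(0).$$
The last step uses $F(0)\le e^{Cn\log n}$, which follows from (13).

Averaging over $z=z(Y)$ and using Step 1 yields $F_{\mathcal A}(0)\lesssim H[(\mathbf 1_{\mathcal A})^{2r/3}]$. With (12), this is (8) for indicator functions. Integration over level sets gives the general case.

*Step 5: the lower bound.* By (12) and Step 1, the left side of (9) is $\lesssim$ the average of $G(z(Y))$ over the event $|Y|_1\le Cm$, where
$$G(z)=\mathbb E\big[\delta(\Xi-z)\,\Psi_{p-r/3,\,q-r/3}\big(\mathbf A(b+b\zeta^\circ)\big)\big].$$
The function $G$ is log-concave. It is also invariant under cyclic shifts of rows and of columns. Indeed, for a matrix with exact margins the two brackets in (5) equal $\sum_y\min_xh$ and $\sum_x\min_yv$, and these are translation invariant.

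Consequently $G(z)\le G(\bar z)$, where $\bar z$ is the average of the shifts of $z$. It corresponds to a constant matrix $\zeta=1+a$ with $|a|\le|z|_1/n^2=O(n^{-1/2})$.

Now rescale $\zeta$ by $1+a$, which returns the margins to zero. This produces the factor
$$(1+a)^{(n_1-1)(n_2-1)}e^{-an_1n_2}\le e^{3n|a|},$$
and moves the paths in $\mathcal G$ by $o(rn)$. Hence $G(\bar z)\lesssim Z(p,q)$, which proves (9). ∎

***Unjamming by shear.*** We now prove the theorem. By passing to subsequences, we may treat two ranges of $n$ separately.

*Moderate systems, $nb^2\le n^\gamma$.* Put $t=nb^2$. The two Brownian families are independent, so (9) and Lemma 1(i) give
$$Z\ge e^{-o(n)}f_0\,z_t(p)\,z_t(q).\tag{14}$$
Here we used that $rn(1+t)=o(n)$.

Let $w$ be the integral in (5) restricted to $|\Phi(g)-\Phi_\beta|>2\eta$. A change of the paths by at most $rn$ is compensated by adding nonnegative vectors of sum $rn$ to $g$ and $g'$. Thus $w^r$ is bounded by the same integral with parameters $p+r$, $q+r$ and threshold $\eta$.

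By (8), (14) and Lemma 1(i) and (iii), the ensemble probability that $|\Phi(g)-\Phi_\beta|>2\eta$ is at most $e^{-c_0n+o(n)}$. Since $g_y-h(0,y)$ is nonnegative with mean $b$, Eq. (2) follows.

*Large systems, $nb^2>n^\gamma$.* Here $\beta=\infty$. Set $J=\lceil nb^{2/(1-\gamma)}\rceil$ and $\ell=\lfloor n/J\rfloor$, and cut the lattice into $J^2$ blocks with sides $n_1,n_2\in\{\ell,\ell+1\}$. Then $\ell\to\infty$ and $\ell^\gamma/3\le\ell b^2\le\ell^\gamma$. Lemma 2 applies to each block, now with $r=\ell^{-2\gamma}$.

We first show that
$$\log Z\ge-n^2b^2[I(p)+I(q)]-CJ^2\ell\log\ell .\tag{15}$$
The argument glues blocks along nearly frozen boundaries, a device also used for random hives [19].

Regard a block as a periodic packing with parameters $p_1=p-4b$ and $q_1=q-4b$. By (9) and Lemma 1(ii), its partition function obeys
$$\log Z_{\rm block}\ge-n_1n_2b^2[I(p)+I(q)]-C\ell\log\ell .$$
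Write $Z_{\rm block}=\int\rho(g,g')\,dg\,dg'$. The function $\rho$ is log-concave, and by translation invariance its barycenter is $g\equiv p_1$, $g'\equiv q_1$. Its support has volume at most $e^{C\ell}$. Jensen's inequality, used twice, shows that at the barycenter
$$\log\rho\ge\int\frac{\rho}{Z_{\rm block}}\log\rho\ge\log Z_{\rm block}-C\ell .$$
The left side is the logarithm of the weight of the convex set of matrices with exact margins, $A\ge-p_1$ and $A'\ge-q_1$. Shrink this set towards the constant matrix by the factor $1-\ell^{-2}$. This costs a bounded factor and ensures that $\zeta\ge\ell^{-2}$.

Place one such matrix in each block. The double partial sums $\sum_{x'\le x,\,y'\le y}(\zeta-1)$, with $1\le x,y<n$, are unit-Jacobian coordinates for the full matrix. They vanish on the block boundaries. Let these boundary values, at most $2Jn$ in number, range over $[-\ell^{-2}/4,\ell^{-2}/4]$. All entries stay nonnegative, each path changes by at most $b$, and the volume factor is $e^{-O(J^2\ell\log\ell)}$.

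Every row of the full lattice now has $A_y\ge-p_1-b$, except for the $J$ rows that begin a block, where $A_y\ge-(\ell+2)b$. The columns behave in the same way. Both brackets in (5) are then at least $nb$, so $\Psi\ge b^{2n}$. Since $|\log b|=O(\log\ell)$, this proves (15).

For the matching upper bound, put $\lambda=\log\ell$ and $S=\lfloor\ell b^2/\lambda\rfloor-1$. Note that $S\gg\log\ell$. In each block, inspect the $S$ columns at times $\lambda,2\lambda,\dots,S\lambda$. Call such a column *bad* if the average of $\min(h,s)$ over the rows of the block, omitting the first row, differs from $\Phi_\infty$ by more than $3\eta$. Let $\mathcal N$ be the total number of bad columns, and put $\kappa=c_0/2$. We will show that
$$\langle e^{\kappa\ell\mathcal N}\rangle\le e^{o(J^2\ell S)}.\tag{16}$$

By (13), we may drop $\delta(\Xi)$ at the cost of a factor $e^{Cn\log n}$. We compensate for the small perturbation in (13) by raising every $g_y$ and $g'_x$ by $b$ and lowering the threshold to $2\eta$. This factor, and the change of (15) under the shift of $p$ and $q$, are both $e^{o(J^2\ell S)}$. The entries of $\xi$ are now independent.

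The loads that enter a block through its left edge $x=x_0$ are
$$g_y+\sum_{x=1}^{x_0}[\xi(x,y-1)-\xi(x,y)]=h(x_0,y)+\xi(x_0,y-1).$$
They are nonnegative in any allowed configuration, and their sum over all $n$ rows is $np$. For a block $\mathsf B$, let $n_2p_{\mathsf B}$ be their sum over its rows other than the first. Define $q_{\mathsf B}$ similarly.

Let $T_p$ be the tangent line to the convex function $I$ at $p$. It is decreasing, so every allowed configuration satisfies
$$\sum_{\mathsf B}n_1n_2\,T_p(p_{\mathsf B})\ge n^2I(p),\tag{17}$$
and likewise for $q$.

Let $\mathbf 1_{\mathsf B}$ impose $h,v\ge0$ in the block, omitting $h$ in its first row and $v$ in its first column. Let $\mathcal N_{\mathsf B}$ count its bad columns. We claim that, uniformly in the entering loads,
$$\mathbb E\big[\mathbf 1_{\mathsf B}\,e^{\kappa\ell\mathcal N_{\mathsf B}}\big]\le\exp\{-n_1n_2b^2[T_p(p_{\mathsf B})+T_q(q_{\mathsf B})]+o(\ell S)\}.\tag{18}$$

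To prove this, close each family of the block into a ring, with the fictitious initial value $r\ell$ for its first gap. The extra constraint can fail only if a row or column sum of $\xi$ exceeds $r\ell$, which is exceptional.

Now apply (7). Its additive error is negligible, since the right side of (18) is at least $\exp(-C\ell^{1+\gamma})$. The supremum in $w^r$ is bounded by a sum over increments of the initial gaps, with the threshold lowered to $\eta$. It suffices to take increments that are multiples of $r$ with mean at most $2r$, and there are $e^{O(\ell)}$ such choices. Each term factorizes into two independent Brownian rings. The ring of rows has a mean gap $\tilde p\in[p_{\mathsf B},p_{\mathsf B}+3r]$.

Suppose first that $\tilde p$ lies in a fixed compact subinterval of $(0,\infty)$. Let $\omega(g)$ equal $e^{\kappa\ell}$ if $|\Phi(g)-\Phi_\infty|>\eta$, and $1$ otherwise. The kernel of $Q_\lambda$ is at most one, and the simplex has volume at most $e^{C\ell}$. By the Markov property, the contribution of the ring is therefore at most
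$$e^{C\ell}\,\|Q_{\lambda/2}\,\omega\,Q_{\lambda/2}\|^S\le e^{C\ell}\,(\mathrm{tr}\,Q_\lambda\omega)^S .$$
For $\omega\equiv1$, Lemma 1(ii) evaluates this as $\exp[-n_1n_2b^2I(\tilde p)+o(\ell S)]$. We distinguish three cases.

- If $|p_{\mathsf B}-p|\le\lambda^{-1/3}$, Lemma 1(iii) gives $\mathrm{tr}\,Q_\lambda\omega\le2\,\mathrm{tr}\,Q_\lambda$, and we use $I\ge T_p$.
- Elsewhere in the compact interval, $I(\tilde p)-T_p(p_{\mathsf B})\ge c\lambda^{-2/3}$. The resulting gain $c\ell S\lambda^{1/3}$ in the exponent outweighs the largest possible weight $e^{\kappa\ell S}$.
- Choose the interval so that $I\ge T_p(0)+1$ at its left end and $T_p\le-1$ at its right end. Below it, we enlarge the gaps, which can only increase the survival probability. Above it, we bound the survival probability by one. In both cases the gain again outweighs $e^{\kappa\ell S}$.

The ring of columns is treated in the same way with $\omega\equiv1$. This proves (18).

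The entering loads used in (18) depend only on $g$, $g'$ and the blocks to the left and below. We can therefore insert (17) and integrate out the blocks in reverse lexicographic order, using (18) for each. The integral over $g,g'$ contributes at most $e^{Cn}$. Division by the lower bound (15) gives (16).

By Jensen's inequality, (16) implies $\langle\mathcal N\rangle=o(J^2S)$. Translation invariance then gives $|\langle\min(h,s)\rangle-\Phi_\infty|\le3\eta+o(1)$, and (2) follows.

*Weak forces.* In both ranges, (14) and (15) give $Z\ge e^{-o(n^2)}$. For independent exponentials, a fixed deviation of the lattice average of $\min(\zeta,s)$ from $1-e^{-s}$ has probability at most $e^{-cn^2}$. By (13) and $\Psi\le e^{Cn}$, its ensemble probability also tends to zero. This completes the proof of the theorem. ∎

*Consequences.* Take $n\to\infty$ first and then $\tau\to\tau_m$. For the orientation with $\tau_m=\frac12$, both strong means tend to $\frac32$, and the distribution over all contacts becomes
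$$P(f)\to\tfrac13\,\delta(f)+\tfrac49\,P_\infty\!\left(\tfrac23f\right).\tag{19}$$
Its continuous part vanishes quadratically at small $f$ and has a peak. The opposite order of limits gives $\beta=0$ and the exponential of [4], so the two limits do not commute.

For every $\beta>0$, Eq. (1) gives $P_\beta(s)\simeq|K_\beta''(0)|\,s^2$ at small $s$. Hence, for any fixed $t_0>0$, $P(f)$ has a local maximum at a positive force whenever $b$ is small enough and $nb^2\ge t_0$. A monotonic $P(f)$ at intermediate shear is not excluded, but it cannot persist up to yield in the infinite lattice. The final loss of the peak is a crossover at
$$\tau_m-\tau\sim n^{-1/2},$$
where the length $b^{-2}$ reaches the system size.

***Irregular packings.*** A weaker statement holds for any contact network at any stress. Let the allowed forces form a polytope $\Omega$ of dimension $d\ge1$. Discard the forces that are constant on $\Omega$, and keep one force from each class of mutually proportional ones. Suppose that $N_c$ forces remain, with densities $P_k$.

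Each facet of $\Omega$ is then the zero set $\Omega_k$ of exactly one force $f_k$. We have $P_k(0)=|\Omega_k|/(|\nabla f_k|\,|\Omega|)$, where $|\Omega_k|=0$ if $f_k$ defines no facet. The distance from the barycenter to the hyperplane $f_k=0$ is $\langle f_k\rangle/|\nabla f_k|$. The classical decomposition of $\Omega$ into pyramids over its facets therefore gives
$$\sum_k\langle f_k\rangle\,P_k(0)=d.\tag{20}$$

Thus the pooled density of the normalized forces $f_k/\langle f_k\rangle$ equals $d/N_c$ at zero. Any density on $[0,\infty)$ with unit mean has supremum at least $\frac12$. The pooled density therefore peaks at a positive force whenever $d<N_c/2$.

Consider $N$ disks with contact number $z\le6$. If no force is discarded, and the $2N-2$ balance equations and three stress equations are independent, then
$$\frac d{N_c}=\frac{z-4}{z}-\frac2{zN}<\frac13$$
at every shear stress below yield. For such packings, the loss of the peak under shear must come from the spread of the mean forces among contacts.

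Equation (20) also bears on the question raised in [7] of how $P(0)$ depends on $z$. On the isotropic triangular lattice it gives $P(0)=(1-n^{-2})/3$. This agrees with the value $8/27$ of the exact $3\times3$ solution [4] and with the value $\frac13$ observed numerically in [6].

***Outlook.*** We have obtained the force distribution of the triangular packing at yield, together with its complete finite-size crossover. Three questions remain open.

*(1)* When two lattice directions unload together, the weak forces remain strongly correlated and Lemma 2 does not apply. We expect the limits not to commute there either, but have not proved it.

*(2)* The mapping to fermions relies on straight rows of contacts. The limiting form of $P(f)$ for an irregular packing at yield may well be different.

*(3)* The theorem gives no rate of convergence. Sampling at fixed $n(\tau_m-\tau)^2$ would show how large a packing must be for $P_\beta$ to become visible.

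---

[1] J. H. Snoeijer, T. J. H. Vlugt, M. van Hecke and W. van Saarloos, Phys. Rev. Lett. **92**, 054302 (2004).

[2] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).

[3] C. S. O'Hern, S. A. Langer, A. J. Liu and S. R. Nagel, Phys. Rev. Lett. **86**, 111 (2001).

[4] B. P. Tighe, J. E. S. Socolar, D. G. Schaeffer, W. G. Mitchener and M. L. Huber, Phys. Rev. E **72**, 031306 (2005).

[5] J. H. Snoeijer, W. G. Ellenbroek, T. J. H. Vlugt and M. van Hecke, Phys. Rev. Lett. **96**, 098001 (2006).

[6] A. R. T. van Eerd, W. G. Ellenbroek, M. van Hecke, J. H. Snoeijer and T. J. H. Vlugt, Phys. Rev. E **75**, 060302(R) (2007).

[7] B. P. Tighe, J. H. Snoeijer, T. J. H. Vlugt and M. van Hecke, Soft Matter **6**, 2908 (2010).

[8] J. H. Snoeijer, T. J. H. Vlugt, W. G. Ellenbroek, M. van Hecke and J. M. J. van Leeuwen, Phys. Rev. E **70**, 061306 (2004).

[9] P. G. de Gennes, J. Chem. Phys. **48**, 2257 (1968).

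[10] M. Moshe, H. Neuberger and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994); K. Johansson, Probab. Theory Relat. Fields **138**, 75 (2007); F. D. Cunden, F. Mezzadri and N. O'Connell, arXiv:1705.05932.

[11] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[13] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959); D. G. Hobson and W. Werner, Bull. London Math. Soc. **28**, 643 (1996).

[14] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, Probab. Surveys **3**, 206 (2006).

[15] J. N. Darroch, Ann. Math. Statist. **35**, 1317 (1964).

[16] R. Pemantle and Y. Peres, Combin. Probab. Comput. **23**, 140 (2014); arXiv:1108.0687.

[17] S. Chatterjee, Ann. Probab. **34**, 2061 (2006).

[18] S. Chatterjee, P. Diaconis and A. Sly, arXiv:1010.6136.

[19] H. Narayanan and S. Sheffield, Ann. Probab. **52**, 1093 (2024).
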